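\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\K}{\mathbb{K}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\NC}{\mathsf{NC}}
\newcommand{\PIT}{\mathrm{PIT}}
\newcommand{\Rord}{R_{\mathrm{ord}}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\val}{val}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}

\title{Subspace formulas, graph rigidity and parallel derandomization through non-commutative rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Raz and Wigderson gave a deterministic polynomial time algorithm, over fields of zero or large characteristic, for the rank of the symbolic matrices that arise when all members of a family of subspaces are cut by the same generic hyperplanes. We put this problem in deterministic $\NC^2$, over every field, and we do so for a much larger class. Cuts and sums may be nested to any depth, with different hyperplanes in different places, provided that the hyperplanes are always applied in one fixed order. This proviso cannot be dropped: without it, two hyperplanes already capture the general PIT (Polynomial Identity Testing) problem over the rationals. As an application, generic rigidity in the plane and the recognition of $(k,\ell)$-spanning graphs are in $\NC^2$, which answers a question of Chauhan, Gurjar, Rothmund and Thierauf.

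The main technical step is a duality theorem. The matrices in question can have rank smaller than their non-commutative rank, but we show that they have a linearization for which the two ranks agree. This replaces submodular optimization by the computation of non-commutative rank, recently shown to be in $\NC$ by Chatterjee, Ghosh, Gurjar, Raj and Thierauf.
\end{abstract}

\section{Introduction}

We give a deterministic parallel algorithm that strengthens the main results of Raz and Wigderson~\cite{RW} in running time, in the class of inputs, and in the fields allowed. It can be read as an identity test, as a test for graph rigidity, or as a way to compute the dimension of a subspace built from generic hyperplanes. The next three subsections take these readings in turn.

Throughout, $\K$ is an arbitrary field. A problem is \emph{in $\NC^2$} if it is solved by uniform circuits of polynomial size and depth $O(\log^2)$, built from the operations $+,-,\times$ of $\K$, zero tests and Boolean gates. When $\K=\Q$ or $\K$ is a fixed finite field, our algorithms are also in $\NC^2$ in the usual Boolean sense. In particular, they run in polynomial time.

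\subsection{Polynomial Identity Testing (PIT)}

In Edmonds' form~\cite{Edm67}, PIT asks for the rank, over the field of rational functions, of a matrix whose entries are linear forms. Random substitution solves it~\cite{Lov79}, while a deterministic polynomial time solution would imply new circuit lower bounds~\cite{KI}. Following~\cite{RW}, for a class $R$ of polynomial maps we write $\PIT(R)$ for the problem of computing the rank of a matrix whose rows belong to $R$. The class is \emph{complete} if the general problem reduces to $\PIT(R)$.

Let $\x^1,\dots,\x^m$ be $d$-vectors of independent variables. Contraction with $\x^j$ is the linear map on the exterior algebra given by
\[
\iota_j(w_1\wedge\dots\wedge w_g)=\sum_{i=1}^g(-1)^{i-1}(\x^j\cdot w_i)\;w_1\wedge\dots\wedge\widehat{w_i}\wedge\dots\wedge w_g .
\]
The class $R_k$ of~\cite{RW} consists of the antisymmetrized rank-one tensors acting on $\x^1,\dots,\x^{k-1}$, that is, of the rows
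\[
\iota_{k-1}\cdots\iota_1(u_1\wedge\dots\wedge u_k),\qquad u_i\in\K^d .
\]
Theorems 1.4 and 1.5 of~\cite{RW} solve $\PIT(R_k)$ in polynomial time when the characteristic is zero or exceeds the number of rows.

We allow wedges and contractions to be interleaved. An \emph{exterior formula} is a rooted tree whose leaves are vectors of $\K^d$ and whose gates are $\wedge$ (two inputs) or some $\iota_j$ (one input). A leaf has grade $1$, a wedge adds grades, and a contraction lowers the grade by $1$. We require all grades to be positive and the root to have grade $1$, so that the formula computes a vector of polynomials. The formula is \emph{ordered} if the indices $j$ strictly increase along every path from a leaf to the root. An example is
\[
\iota_5\bigl(\iota_1(u_1\wedge u_2)\wedge\iota_3(u_3\wedge\iota_2(u_4\wedge u_5))\bigr).
\]
Let $\Rord$ be the class of rows given by ordered formulas. The rows of one matrix may have different shapes and may share any of the vectors $\x^j$. Neither $m$ nor the depth is bounded. Clearly $R_k\subset\Rord$ for all $k$.

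\begin{thm}\label{thm:pit}
Over every field, $\PIT(\Rord)$ is in $\NC^2$.
\end{thm}

The ordering is what makes the problem tractable.

\begin{thm}\label{thm:complete}
Over $\Q$ and over every $\F_p$, the class of rows given by arbitrary exterior formulas is complete, already for $m=2$.
\end{thm}

\subsection{Graph Rigidity}

A graph is \emph{$(k,\ell)$-sparse} if every nonempty set $P$ of its edges satisfies $|P|\le k|V(P)|-\ell$, where $V(P)$ is the set of endpoints. A graph on $n$ vertices is \emph{$(k,\ell)$-spanning} if it has a $(k,\ell)$-sparse subgraph with $kn-\ell$ edges. By the theorem of Pollaczek-Geiringer and Laman~\cite{Lam}, the graphs that are generically rigid in the plane are the $(2,3)$-spanning ones. Their rigidity matrices are instances of $\PIT(R_2)$~\cite{LY,RW}.

Polynomial time algorithms for these properties are classical, but their parallel complexity has been open. Testing \emph{sparsity} reduces to bipartite matching~\cite{Hen}, and so is now in $\NC$ by~\cite{CGGRT}. Testing \emph{rigidity} asks for the largest sparse subgraph, and the greedy way of finding it is sequential. Chauhan, Gurjar, Rothmund and Thierauf~\cite{CGRT} state as open whether $(k,\ell)$-spanning graphs can be recognized in $\NC$, even when the input is planar. We settle this for all graphs, and allow vertex weights.

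\begin{thm}\label{thm:count}
Let $G$ be a loopless multigraph, and let $k_v$ (for $v\in V(G)$) and $\ell$ be nonnegative integers, given in unary, with $k_u+k_v>\ell$ for every edge $uv$. A largest edge set all of whose nonempty subsets $P$ satisfy $|P|\le\sum_{v\in V(P)}k_v-\ell$ can be found in $\NC^2$.

In particular, $(k,\ell)$-spanning graphs for $0\le\ell<2k$, generically rigid graphs in the plane, and generically globally rigid graphs in the plane can all be recognized in $\NC^2$.
\end{thm}

\subsection{Subspaces and generic hyperplanes}

Let $h_j$ be the generic hyperplane $\{w\mid \x^j\cdot w=0\}$. A \emph{subspace formula} $\Phi$ is a rooted tree whose leaves are subspaces of $\K^d$, given by spanning vectors. A \emph{sum gate} outputs the sum of its inputs. A \emph{cut gate} with index $j$ has one input and intersects it with $h_j$. The output of the root is denoted $\val\Phi$. As before, $\Phi$ is \emph{ordered} if the indices strictly increase along every path from a leaf to the root.

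\begin{thm}\label{thm:main}
Over every field, $\dim\val\Phi$ can be computed in $\NC^2$ for ordered subspace formulas $\Phi$.
\end{thm}

The case studied by Lov\'asz~\cite{Lov77} and in~\cite{RW} is $\sum_{e}(f_e\cap h_1\cap\dots\cap h_c)$, for a family $F=(f_e)_{e\in E}$ of subspaces of dimension at least $c$. Its dimension is the Dilworth truncation
\[
\rho_c(F)=\min_\Pi\sum_{P\in\Pi}(\dim f_P-c),\qquad f_P:=\sum_{e\in P}f_e,
\]
where $\Pi$ ranges over the partitions of $E$ into nonempty parts. This expression makes sense for every $F$ and every real $c$, and can be evaluated in polynomial time by submodular optimization (\cite{FT} and \cite[Theorem 1.6]{RW}). We parallelize this result too.

\begin{thm}\label{thm:rho}
Over every field, the piecewise linear function $c\mapsto\rho_c(F)$ can be computed from $F$ in $\NC^2$.
\end{thm}

\subsection{Related works and applications}

Non-commutative rank can be computed in polynomial time~\cite{GGOW,IQS}. Chatterjee, Ghosh, Gurjar, Raj and Thierauf~\cite{CGGRT} recently placed it in $\NC$, together with bipartite matching; see also~\cite{KS}. All of our parallel algorithms rest on their result. It does not apply to $\PIT(R_2)$ as it stands. The generic $3\times3$ skew-symmetric matrix is an instance with rank $2$ and non-commutative rank $3$, and Ivanyos, Mittal and Qiao~\cite{IMQ} discuss the matrices of~\cite{RW} in connection with this gap. Our contribution is Theorem~\ref{thm:dual}, which says that the gap disappears after a suitable linearization, for every ordered formula.

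The case of one hyperplane in that theorem is Lov\'asz's formula, for which we claim no novelty. It is stated over general fields in~\cite{Tan15}, and a short proof over $\mathbb R$ and $\mathbb C$ is given in~\cite{ADT}. We include a proof valid in all characteristics. Like the genericity proof of~\cite{RW}, it differentiates a linear relation. Linearizing a formula by adding rows and columns is also an old device, going back to Higman and to Valiant~\cite{Val}.

Theorem~\ref{thm:count} covers Tanigawa's body-rod-bar frameworks in dimension $t\ge3$~\cite{Tan12}. With $D=\binom{t+1}2$, his rank formula is the case $\ell=D$, with $k_v=D$ for bodies and $k_v=D-1$ for rods.

Formulas of large depth describe towers of Dilworth truncations. Let $r_1,\dots,r_m$ be the rank functions of loopless matroids on $E$, represented over $\K$. Put $g_1=r_1$, and let $g_j$ be the Dilworth truncation of $g_{j-1}+r_j-1$. Such functions appear in~\cite{ADT} as upper bounds for Hadamard products of linear spaces. If $e$ is represented by lines $l_e^1,\dots,l_e^m$ in disjoint blocks of coordinates, then Lov\'asz's formula gives
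\[
g_m(E)=\dim\sum_{e\in E}\Bigl(\bigl(\cdots((l_e^1+l_e^2)\cap h_2)+\dots+l_e^m\bigr)\cap h_m\Bigr).
\]
Nesting the oracle algorithms of~\cite{FT,RW} costs a polynomial factor at each level. We know of no earlier algorithm, even a sequential one, that is polynomial for unbounded $m$.

Our algorithms need the formula as input, so they do not give a hitting set. They also leave rigidity in three dimensions open.

\subsection{Organization of this paper}

Section~\ref{sec:sigma} linearizes an ordered formula and defines a function $\sigma$ that extends $\rho_c$. Section~\ref{sec:dual} proves the duality theorem, and Section~\ref{sec:alg} derives Theorems~\ref{thm:main} and~\ref{thm:rho} from it. Section~\ref{sec:symb} proves Theorems~\ref{thm:pit} and~\ref{thm:count}, and Section~\ref{sec:unord} proves Theorem~\ref{thm:complete}. The appendix proves the version of the result of~\cite{CGGRT} that we use. Readers who know that result may skip it.

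\section{Formulas, partitions, and the function $\sigma$}\label{sec:sigma}

Put $\LL_j=\K(\x^1,\dots,\x^j)$ and $\LL=\LL_m$. We identify a subspace of $\K^d$ with its span in $\LL^d$. A subspace is \emph{defined over} a subfield if it is spanned by vectors with entries in that subfield. Recall that ranks and dimensions do not change under field extension.

\begin{defin}
An \emph{ordered system} $S$ consists of a nonempty finite set $E$, subspaces $f_e$ ($e\in E$) defined over $\K$, and families $\A_1,\dots,\A_m$ of nonempty subsets of $E$, such that:
\begin{itemize}
\item[(i)] the members of each $\A_j$ are pairwise disjoint;
\item[(ii)] if $i<j$, $A\in\A_i$ and $B\in\A_j$, then $A\subseteq B$ or $A\cap B=\emptyset$.
\end{itemize}
\end{defin}

An ordered formula gives such a system. Take $E$ to be its set of leaves, and for each cut gate of index $j$ put the set of leaves below that gate in $\A_j$. Properties (i) and (ii) hold because two gates either have disjoint sets of leaves or lie on a common path to the root, in which case the lower one has the smaller index.

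For $v=(v_e)\in\bigoplus_{e\in E}f_e$ and $A\subseteq E$, write $v(A)=\sum_{e\in A}v_e\in\LL^d$. Define linear maps
\[
X_S(v)=\bigl(\x^j\cdot v(A)\bigr)_{j\in[m],\,A\in\A_j},\qquad M_S(v)=\bigl(v(E),\,X_S(v)\bigr).
\]
Given spanning vectors in $\K^d$ for the $f_e$, say $N$ in total, we also view $M_S$ as a matrix with $N$ columns. The column of a spanning vector $u$ of $f_e$ begins with $u$. Its entry in row $(j,A)$ is $\x^j\cdot u$ if $e\in A$, and $0$ otherwise. This matrix has the same rank as the map, and its entries have degree at most one.

\begin{lem}\label{lem:lin}
Let $S$ be the system of an ordered formula $\Phi$. Let $S^+$ be obtained by adding to $E$ an element whose subspace is $\K^d$, leaving the $\A_j$ unchanged. Then
\[
\dim\val\Phi=\rank M_S-\rank X_S=\rank M_S-\rank M_{S^+}+d .
\]
\end{lem}

\begin{proof}
We have $\val\Phi=\{v(E)\mid v\in\ker X_S\}$, by induction on the formula. Indeed, the inputs of a sum gate involve disjoint sets of leaves, and a cut gate adds exactly the equation in its row of $X_S$. The rank of $M_S$ is the rank of $X_S$ plus the rank of $v\mapsto v(E)$ on $\ker X_S$, which gives the first equality. The same count for $S^+$ gives $\rank M_{S^+}=\rank X_S+d$.
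\end{proof}

For a partition $\Pi$ of $E$, let $\tau_j(\Pi)$ be the largest number of pairwise disjoint nonempty subsets of $E$, each of which is both a union of parts of $\Pi$ and a union of members of $\A_j$. Define
\[
\sigma(S,\Pi)=\sum_{P\in\Pi}\dim f_P+\sum_{j=1}^m\bigl(|\A_j|-\tau_j(\Pi)\bigr),\qquad \sigma(S)=\min_\Pi\sigma(S,\Pi).
\]
For example, if every $\A_j$ consists of all the singletons, then $\tau_j(\Pi)=|\Pi|$, and so
\begin{equation}\label{eq:rho}
\sigma(S)=\rho_m(F)+m|E| .
\end{equation}

\section{Intersecting subspaces with hyperplanes}\label{sec:dual}

Let $C_1,\dots,C_q$ be matrices of the same size over $\K$, with $N$ columns, and let $\F$ be an extension of $\K$. Their \emph{deficiency} over $\F$ is
\[
\delta_\F=\max_{U\subseteq\F^N}\Bigl(\dim U-\dim\sum_iC_iU\Bigr),
\]
the maximum being over subspaces. A subspace for which the difference is positive is called \emph{shrunk}. The number $N-\delta_\K$ is the non-commutative rank~\cite{FR}, although we need only the definition just given. By the deficiency of $M_S$ we mean that of the list made of its constant term and the coefficient matrices of its variables.

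\begin{thm}[Duality]\label{thm:dual}
For every ordered system $S$ and every extension $\F$ of $\K$, the deficiency of $M_S$ satisfies
\[
\rank M_S=N-\delta_\F=\sigma(S).
\]
\end{thm}

We first treat one hyperplane, then show that partitions bound the deficiency, and finally remove the hyperplanes one at a time, starting from the last.

\subsection{Main technical lemma}

\begin{lem}[Lov\'asz's formula, in matrix form]\label{lem:one}
Let $\K_0$ be a field and $\x$ a $d$-vector of variables over it. Let $(g_i)_{i\in I}$ be a nonempty finite family of subspaces of $\K_0(\x)^d$ defined over $\K_0$, and let $T_I$ be the map
\[
T_I(w)=\Bigl(\sum_{i\in I}w_i,\ (\x\cdot w_i)_{i\in I}\Bigr),\qquad w\in\bigoplus_{i\in I}g_i .
\]
Then there is a partition $Q$ of $I$ such that, with $g_J=\sum_{i\in J}g_i$,
\[
\rank T_I=\sum_{J\in Q}\dim g_J+|I|-|Q| .
\]
\end{lem}

\begin{proof}
We use induction on $|I|$. The functionals vanishing on the image of $T_I$ correspond to the pairs $(y,\lambda)\in\K_0(\x)^d\times\K_0(\x)^I$ such that
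\begin{equation}\label{eq:coker}
y\cdot u=\lambda_i\,(\x\cdot u)\qquad\text{for all $i\in I$ and $u\in g_i$.}
\end{equation}

Suppose first that in every such pair all the $\lambda_i$ are equal, as is the case when $|I|=1$. The pairs are then described by the common value $\mu$ and the vector $y-\mu\x$, which is an arbitrary element of $g_I^\perp$. They form a space of dimension $1+d-\dim g_I$. Hence $\rank T_I=\dim g_I+|I|-1$, and we take $Q=\{I\}$.

Otherwise, fix a pair in which the $\lambda_i$ are not all equal. Let $w\in\ker T_I$, and let $\partial$ be the formal derivative with respect to the $t$th variable of $\x$. Since $g_i$ has a basis over $\K_0$, we have $\partial w_i\in g_i$. Differentiating the equations $\sum_iw_i=0$ and $\x\cdot w_i=0$ gives
\[
\sum_i\partial w_i=0,\qquad (w_i)_t=-\x\cdot\partial w_i .
\]
Together with \eqref{eq:coker}, this yields
\[
\sum_i\lambda_i(w_i)_t=-\sum_i\lambda_i\,(\x\cdot\partial w_i)=-y\cdot\sum_i\partial w_i=0 .
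\]
As $t$ was arbitrary, $(\lambda_iw_i)_{i\in I}$ lies in $\ker T_I$ as well. Iterating, $(p(\lambda_i)w_i)_{i\in I}\in\ker T_I$ for every univariate polynomial $p$ over $\K_0(\x)$.

Let $I_1,\dots,I_s$, with $s\ge2$, be the level sets of $\lambda$. By interpolation, we can choose $p$ so that $i\mapsto p(\lambda_i)$ is the indicator of any one of them. Thus $\ker T_I=\bigoplus_a\ker T_{I_a}$, and so $\rank T_I=\sum_a\rank T_{I_a}$. Apply the induction hypothesis to each $I_a$, and take the union of the resulting partitions.
\end{proof}

\subsection{From partitions to shrunk subspaces}

\begin{lem}\label{lem:weak}
For every partition $\Pi$ of $E$, we have $\rank M_S\le N-\delta_\F\le\sigma(S,\Pi)$.
\end{lem}

\begin{proof}
Suppose that all the coefficient matrices map $U\subseteq\F^N$ into a subspace $W$. After extending scalars to the field of rational functions over $\F$, the matrix $M_S$ also maps $U$ into $W$. Its kernel therefore has dimension at least $\dim U-\dim W$, which is the first inequality.

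For the second, a vector of $\F^N$ gives coefficients to the spanning vectors, and so determines a tuple $v=(v_e)$. Let $U$ be defined by the conditions $v(P)=0$ for all $P\in\Pi$. Then
\[
\dim U=N-\sum_{P\in\Pi}\dim f_P .
\]
The constant term of $M_S$ sends $v$ to $(v(E),0)$, so it vanishes on $U$. The coefficient of the $t$th variable of $\x^j$ sends $v$ to $(v(A)_t)_{A\in\A_j}$, which is supported on the rows of index $j$. Let $B$ be one of the $\tau_j(\Pi)$ disjoint sets in the definition of $\tau_j$. For $v\in U$,
\[
\sum_{A\in\A_j,\ A\subseteq B}v(A)_t=v(B)_t=0 ,
\]
where the first equality holds because $B$ is a union of members of $\A_j$, and the second because it is a union of parts of $\Pi$. These $\tau_j(\Pi)$ linear conditions on $\F^{\A_j}$ are independent and are the same for all $t$. Hence the images of $U$ span a space of dimension at most $\sum_j(|\A_j|-\tau_j(\Pi))$, and $\delta_\F\ge N-\sigma(S,\Pi)$.
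\end{proof}

\subsection{Removing one hyperplane}

\begin{proof}[Proof of Theorem~\ref{thm:dual}]
By Lemma~\ref{lem:weak}, it suffices to find $\Pi$ with $\sigma(S,\Pi)\le\rank M_S$. We use induction on $m$. If $m=0$, then $\rank M_S=\dim f_E$ and we take $\Pi=\{E\}$.

For $m\ge1$, write $\A_m=\{A_1,\dots,A_n\}$ and $A_0=E\setminus\bigcup_{i=1}^nA_i$. Put $I=\{0,\dots,n\}$ if $A_0\neq\emptyset$, and $I=\{1,\dots,n\}$ otherwise. By (i) and (ii), each member of $\A_1,\dots,\A_{m-1}$ lies inside a single $A_i$ with $i\in I$. For nonempty $J\subseteq I$, let $S_J$ be the system on $A_J=\bigcup_{i\in J}A_i$ whose $m-1$ families consist of the members of $\A_1,\dots,\A_{m-1}$ contained in $A_J$. Set
\[
X_i=X_{S_{\{i\}}},\qquad g_i=\{v(A_i)\mid v\in\ker X_i\}.
\]
The subspaces $g_i$ are defined over $\LL_{m-1}$. Since $X_{S_J}$ is the direct sum of the $X_i$ for $i\in J$, we have
\begin{equation}\label{eq:sub}
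\rank M_{S_J}=\sum_{i\in J}\rank X_i+\dim g_J .
\end{equation}

The rows of $M_S$ of index less than $m$ form the direct sum of all the $X_i$. On its kernel, the remaining rows act through the surjection $v\mapsto(w_i)=(v(A_i))$ onto $\bigoplus_{i\in I}g_i$, and compute $\sum_iw_i$ and $\x^m\cdot w_i$ for $1\le i\le n$. If $0\in I$, then $\x^m\cdot w_0$ is a linear combination of these outputs, and we may add it without changing the rank. Therefore
\[
\rank M_S=\sum_{i\in I}\rank X_i+\rank T_I ,
\]
where $T_I$ is the map of Lemma~\ref{lem:one} with $\K_0=\LL_{m-1}$ and $\x=\x^m$. By that lemma and \eqref{eq:sub}, some partition $Q$ of $I$ satisfies
\begin{equation}\label{eq:rec}
\rank M_S=\sum_{J\in Q}\rank M_{S_J}+|I|-|Q| .
\end{equation}

By induction, each $A_J$ with $J\in Q$ has a partition $\Pi_J$ with $\sigma(S_J,\Pi_J)\le\rank M_{S_J}$. Let $\Pi=\bigcup_{J\in Q}\Pi_J$. For $j<m$, the families of disjoint sets witnessing $\tau_j(\Pi_J)$ in the systems $S_J$ can be combined, so $\tau_j(\Pi)\ge\sum_J\tau_j(\Pi_J)$. For $j=m$, the sets $A_J$ with $0\notin J$ show that $\tau_m(\Pi)\ge|Q|-(|I|-n)$. Consequently
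\[
\sigma(S,\Pi)\le\sum_{J\in Q}\sigma(S_J,\Pi_J)+n-\tau_m(\Pi)\le\sum_{J\in Q}\rank M_{S_J}+|I|-|Q| ,
\]
and \eqref{eq:rec} finishes the proof.
\end{proof}

\section{An algorithm for computing $\dim\val\Phi$}\label{sec:alg}

The algorithmic ingredient is the theorem of~\cite{CGGRT} on non-commutative rank. We need it in the following form, which is proved in the appendix so that the field and the depth are explicit.

\begin{thm}[after \cite{CGGRT}]\label{thm:nc}
Let $\gamma$ be an indeterminate. Given matrices $C_1,\dots,C_q$ over $\K$, their deficiency over $\K(\gamma)$ can be computed in $\NC^2$.
\end{thm}

\subsection{Description of the algorithm}

On input an ordered formula $\Phi$:
\begin{enumerate}
\item Find the leaves below each cut gate, and write down $M_S$ and $M_{S^+}$.
\item Compute their deficiencies $\delta$ and $\delta^+$ over $\K(\gamma)$.
\item Return $\delta^+-\delta$.
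\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Correctness.} We span the new subspace of $S^+$ by the standard basis, so the two matrices have $N$ and $N+d$ columns. By Theorem~\ref{thm:dual}, their ranks are $N-\delta$ and $N+d-\delta^+$. Lemma~\ref{lem:lin} now gives $\dim\val\Phi=\delta^+-\delta$.

\emph{Running time.} Step 1 is a reachability computation in a tree. Each matrix has polynomial size and at most $md+1$ coefficient matrices, whose entries are $0$, $1$ or input coordinates. Step 2 is in $\NC^2$ by Theorem~\ref{thm:nc}.
\end{proof}

\subsection{Computing $\rho_c$}

\begin{proof}[Proof of Theorem~\ref{thm:rho}]
Let $n=|E|$. For an integer $a\ge0$, the value $\rho_a(F)$ is obtained from one deficiency computation, by \eqref{eq:rho} and Theorem~\ref{thm:dual}. This needs no assumption on the dimensions of the $f_e$. Replacing each $f_e$ by $f_e^{\oplus b}\subseteq\K^{db}$ multiplies every $\dim f_P$ by $b$, and the value of $\rho_a$ on the new family is $b\,\rho_{a/b}(F)$. We can thus evaluate $\rho_c(F)$, in parallel, at all points of
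\[
\Gamma=\{a/b\mid 0\le a\le nd,\ 1\le b\le n\}.
\]
The function $\rho_c(F)$ is a minimum of affine functions of $c$, with slopes in $\{-1,\dots,-n\}$ and intercepts in $\{0,\dots,nd\}$. Every crossing of two such functions at some $c\ge0$ lies in $\Gamma$, so $\rho_c(F)$ is affine between consecutive points of $\Gamma$. Finally, the partition with one part is optimal for $c\le0$, and the partition into singletons is optimal for $c\ge nd$.
\end{proof}

\section{Rank of symbolic matrices}\label{sec:symb}

\subsection{Exterior formulas}

To an ordered exterior formula we associate an ordered subspace formula. Each leaf is replaced by its span, each $\wedge$ by a sum gate, and each $\iota_j$ by a cut gate of index $j$.

\begin{lem}\label{lem:ext}
Consider a node of grade $g$, with value $\omega$ in the exterior formula and value $f$ in the subspace formula. Either $\dim f<g$ and $\omega=0$, or $\dim f=g$ and $\omega$ is the wedge of a basis of $f$.
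\end{lem}

\begin{proof}
We use induction from the leaves, where the claim is clear. At a wedge gate, $\dim f\le g$, with equality exactly when both inputs have dimension equal to their grade and their sum is direct. In that case $\omega$ is the wedge of a basis. Otherwise one factor vanishes, or the two bases together are dependent, and $\omega=0$.

Consider a gate $\iota_j$ whose input has values $\omega'$ and $f'$, and grade $g+1$. Since the formula is ordered, $f'$ is defined over $\LL_{j-1}$. So $f'\not\subseteq h_j$ unless $f'=0$, and $\dim f=\max(\dim f'-1,0)$. If $\dim f'\le g$, then $\omega'=0$, so $\omega=0$, and $\dim f<g$ because $g\ge1$. If $\dim f'=g+1$, write $\omega'=w_0\wedge\dots\wedge w_g$, where $w_1,\dots,w_g$ is a basis of $f=f'\cap h_j$. Then $\omega=(\x^j\cdot w_0)\,w_1\wedge\dots\wedge w_g$, and $\x^j\cdot w_0\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pit}]
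By Lemma~\ref{lem:ext} with $g=1$, each row of the matrix spans the value of its subspace formula, whether or not the row is zero. Join these formulas by one sum gate. The result is ordered and its value is the row space, so Theorem~\ref{thm:main} applies.
\end{proof}

\subsection{Count matroids and rigidity}

When each subspace is cut by its own choice of hyperplanes, the duality theorem takes a simple form.

\begin{cor}\label{cor:flat}
Let $H_e\subseteq[m]$, with $|H_e|\le\dim f_e$ for each $e\in E$. Then
\[
\dim\sum_{e\in E}\Bigl(f_e\cap\bigcap_{j\in H_e}h_j\Bigr)=\min_\Pi\sum_{P\in\Pi}\Bigl(\dim f_P-\Bigl|\bigcap_{e\in P}H_e\Bigr|\Bigr).
\]
\end{cor}

\begin{proof}
Apply the cuts to each $f_e$ in increasing order. Then $\A_j=\{\{e\}\mid j\in H_e\}$, and $\tau_j(\Pi)$ counts the parts $P$ with $j\in\bigcap_{e\in P}H_e$. At most $\dim f_e$ generic linear forms are independent on $f_e$, so $\rank X_S=\sum_e|H_e|=\sum_j|\A_j|$. Substitute this into Lemma~\ref{lem:lin}, and use $\rank M_S=\sigma(S)$.
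\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
Let $E$ be the edge set, which we may assume nonempty, and put $b(P)=\sum_{v\in V(P)}k_v-\ell$. This function is integer valued, monotone, submodular, and positive on nonempty sets. By a theorem of Edmonds (\cite{Edm70}; see \cite[Section 2.1]{ADT}), the edge sets in the statement are the independent sets of a matroid, whose rank is
\begin{equation}\label{eq:edm}
\min\Bigl\{|E_0|+\sum_{P\in\Pi}b(P)\ \Bigm|\ E_0\subseteq E,\ \Pi\text{ a partition of }E\setminus E_0\Bigr\}.
\end{equation}

Work in $\bigoplus_v\F_2^{k_v}$. For $e=uv$, let $f_e$ be the sum of the blocks of $u$ and $v$. Let $H_e$ consist of $1,\dots,\ell$ together with $b(\{e\})-1$ indices used by no other edge, so that $|H_e|=\dim f_e-1$. In Corollary~\ref{cor:flat}, a singleton part contributes $1$ and any larger part $P$ contributes $b(P)$. Since $b(\{e\})\ge1$, the minimum there equals \eqref{eq:edm}. So the rank is computed in $\NC^2$ by Theorem~\ref{thm:main}.

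To find a basis, order the edges, compute the ranks of all prefixes in parallel, and keep the edges at which the rank increases. A graph is $(k,\ell)$-spanning exactly when the rank for $k_v=k$ is $k|V(G)|-\ell$, and rigidity is the case $(2,3)$. A graph on at least four vertices is generically globally rigid in the plane if and only if it is $3$-connected and stays rigid after the deletion of any one edge~\cite{JJ}. These conditions amount to polynomially many parallel tests of connectivity and rigidity.
\end{proof}

\section{Ordered vs.\ unordered formulas}\label{sec:unord}

\begin{proof}[Proof of Theorem~\ref{thm:complete}]
It suffices to compute the rank of a matrix $T$ with entries in $\{0,\pm\xi_1,\dots,\pm\xi_q\}$, where the $\xi_i$ are variables and $q\ge1$. Indeed, given a general instance over $\Q$ or $\F_p$, clear denominators and write each integer coefficient as a short formula in $\pm1$. Linearizing the entries as in~\cite{Val} changes the rank by a known amount, and leaves only the entries $0$, $\pm1$ and signed variables. Multiplying the constant entries by one new variable then preserves the rank.

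Let $T$ have $n$ columns. Name the standard basis of $\K^{q+1+n}$ as $a_0,\dots,a_q,o_1,\dots,o_n$, and put $\y=\x^1$ and $\z=\x^2$. For a basis vector $a$, set
\[
t(a)=\frac{\z\cdot a}{\y\cdot a},\qquad \bar a=\frac{a}{\z\cdot a}.
\]
The functions $t(a_i)/t(a_0)-1$, for $i\in[q]$, are algebraically independent over $\K$, so we may identify them with the $\xi_i$.

Let $w$ be a vector with $\y\cdot w=0$, and put $s=\z\cdot w$. For basis vectors $a,b$, consider $\iota_1(\iota_2(w\wedge a)\wedge b)$. The inner contraction is a nonzero multiple of $w-s\bar a$, whose product with $\y$ is $-s/t(a)$. Hence the whole expression is a nonzero multiple of
\[
w'=w-s\,\bar a+s'\,\bar b,\qquad\text{where } s'=s\,\frac{t(b)}{t(a)} .
\]
We have $\y\cdot w'=0$ and $\z\cdot w'=s'$. Call the passage from $w$ to $w'$ the \emph{move} $(a,b)$.

Let $Z$ be the span of $a_0,\dots,a_q$, and let $o$ be one of $o_1,\dots,o_n$. Starting from $w$, the two sequences of moves
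\[
(o,a_i),\ (a_0,o),\ (a_i,a_0)\qquad\text{and}\qquad(a_0,a_i),\ (o,a_0),\ (a_i,o)
\]
both end with the original value of $s$. Modulo $Z$, the first adds $-s\bar o+s(1+\xi_i)\bar o=s\xi_i\bar o$ to $w$. The second adds $-s(1+\xi_i)\bar o+s\bar o=-s\xi_i\bar o$.

Start from $w_0=\iota_1(a_0\wedge a_1)\in Z$, for which $\y\cdot w_0=0$ and $s=\z\cdot w_0\ne0$. For row $r$ of $T$, apply one of the two sequences for each nonzero entry. This gives an exterior formula of size $O(n)$ whose value, modulo $Z$, is a nonzero multiple of $\sum_cT_{rc}\,\bar o_c$. Take these rows together with the constant rows $a_0,\dots,a_q$. Since the $\bar o_c$ are independent modulo $Z$, the resulting matrix has rank $\rank T+q+1$.
\end{proof}

\section*{Appendix: Proof of Theorem~\ref{thm:nc}}
\setcounter{thm}{0}
\renewcommand{\thethm}{A.\arabic{thm}}

The method is that of~\cite{CGGRT}, which builds on~\cite{BCDZ} and on the folded Wronskian argument of Guruswami and Kopparty~\cite{GK}. It turns a question about all subspaces into a single linear system. Put $\F=\K(\gamma)$.

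\begin{lem}\label{lem:wr}
Let $B_1,\dots,B_p$ be linear maps defined on $\F^n$, and let $r\ge1$ be an integer. Put $s=rn^2$ and $D=r(s-n+1)$. The following are equivalent.
\begin{itemize}
\item[(a)] Some subspace $Y\subseteq\F^n$ satisfies $\sum_l\dim B_lY<r\dim Y$.
\item[(b)] Some nonzero $P\in\F[t]^n$ of degree less than $D$ satisfies $B_lP(\gamma^{ls+i})=0$ for all $l\in[p]$ and $0\le i<s$.
\end{itemize}
\end{lem}

\begin{proof}
Assume (a), put $k=\dim Y\ge1$, and look for $P$ with coefficients in $Y$. There are $Dk$ unknowns and at most $s(rk-1)$ independent equations. The difference is $s-rk(n-1)>0$, so (b) holds.

Assume (b). Let $Y$ be the span of the coefficients of $P$, and put $k=\dim Y$. The coordinates $p_1,\dots,p_k$ of $P$ in a basis of $Y$ are linearly independent polynomials, and we choose the basis so that their degrees are distinct. Let
\[
\Delta(t)=\det\bigl(p_a(\gamma^bt)\bigr)_{1\le a\le k,\ 0\le b<k}.
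\]
The coefficient of $t^{\sum_a\deg p_a}$ in $\Delta$ is a nonzero multiple of the Vandermonde determinant of the distinct elements $\gamma^{\deg p_a}$. Thus $\Delta\neq0$, and $\deg\Delta<kD$.

At $t=\gamma^{ls+i}$ with $0\le i\le s-n$, all columns of the matrix represent vectors of $Y\cap\ker B_l$. Its corank there is at least $\dim B_lY$, so $\Delta$ vanishes there to at least that order. These points are distinct, and therefore
\[
(s-n+1)\sum_l\dim B_lY\le\deg\Delta<kr(s-n+1),
\]
which is (a).
\end{proof}

The next lemma uses the standard encoding of linear maps by their graphs.

\begin{lem}\label{lem:graph}
Let $C_1,\dots,C_q\colon\F^N\to\F^{N'}$, with $q,N\ge1$. Put $C_0=0$ and $r=N(q+1)-1$. On $\F^N\oplus\F^{N'}$, list each of the maps $G_i(a,b)=b-C_ia$, for $0\le i\le q$, exactly $N$ times, and list the projection $\pi(a,b)=a$ exactly $r-1$ times. Then this list satisfies condition (a) of Lemma~\ref{lem:wr} if and only if $C_1,\dots,C_q$ have a shrunk subspace.
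\end{lem}

\begin{proof}
Given $Y$, put $U=\pi Y$ and $W=\{b\mid(0,b)\in Y\}$, so that $\dim Y=\dim U+\dim W$. Each $G_iY$ contains $W$; let $\varepsilon_i=\dim G_iY-\dim W\ge0$. Summing over the list $B_1,B_2,\dots$ gives
\[
\sum_l\dim B_lY-r\dim Y=\dim W-\dim U+N\sum_{i=0}^q\varepsilon_i .
\]
Suppose this is negative. Since $\dim U\le N$, all the $\varepsilon_i$ vanish and $\dim W<\dim U$. For $(a,b)\in Y$ we then have $C_ia=G_0(a,b)-G_i(a,b)\in W$, so $U$ is shrunk. Conversely, if $U$ is shrunk, then $Y=U\oplus\sum_iC_iU$ has all $\varepsilon_i=0$ and makes the expression negative.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nc}]
We test whether $\delta_\F>\theta$ for all $0\le\theta<N$ in parallel. Add $\theta$ zero rows to each $C_i$, and add to the list the $N\theta$ matrix units supported on the new rows. For every $U\ne0$, this raises the dimension of the total image by exactly $\theta$. So the new list has a shrunk subspace if and only if $\delta_\F>\theta$.

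By Lemmas~\ref{lem:graph} and~\ref{lem:wr}, this holds exactly when an explicit homogeneous linear system, in the coefficients of $P$, has a nonzero solution over $\F$. The system has polynomial size, and its entries lie in $\K[\gamma]$ and have polynomial degree.

Mulmuley~\cite{Mul} showed that, over any field, the rank of a matrix $T$ is half the difference between the order of $T'=\left(\begin{smallmatrix}0&T\\T^t&0\end{smallmatrix}\right)$ and the multiplicity of the root $0$ in the characteristic polynomial of $\mathrm{diag}(1,z,z^2,\dots)\,T'$, where $z$ is a new variable. Here this polynomial has coefficients in $\K[\gamma,z]$ of polynomial degree. Berkowitz's division-free algorithm~\cite{Ber} computes it by a logarithmic number of rounds of matrix multiplication over $\K[\gamma,z]$, and each round has logarithmic depth over $\K$.

For a fixed finite field, the resulting circuit is Boolean up to a constant factor. Over $\Q$ we first clear denominators. All integers that occur then have polynomial length, and each round is in Boolean $\NC^1$.
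\end{proof}

\end{document}
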